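\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ob}[thm]{Observation}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{\bf On the metric dimension of the power graph of a finite semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the power graph of a finite semigroup, every element is joined to its other powers. Feng, Ma and Wang found a closed formula for the metric dimension of this graph when the semigroup is a group. We extend the formula to all finite semigroups in which each element has index at most two, or has index three and odd period. This range is best possible: once any other monogenic subsemigroup is allowed, the problem is NP-complete, even for commutative semigroups. For groups we determine all resolving sets. As an application, we characterize the groups whose power graphs have the exchange property, which answers a question of Ali, Abbas and Bokhary.
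\end{abstract}

\section{Introduction}
Throughout, semigroups and graphs are finite, and graphs are simple and undirected. The open and closed neighborhoods of a vertex $x$ are written $N(x)$ and $N[x]$. A set of vertices is often identified with the subgraph it induces.

The {\em power graph} $\mathcal P_S$ of a semigroup $S$ has vertex set $S$, and distinct elements $x,y$ are joined when $x\in\langle y\rangle$ or $y\in\langle x\rangle$. It was defined by Chakrabarty, Ghosh and Sen \cite{cgs}, following the directed version of Kelarev and Quinn \cite{kq}; see \cite{akc} for a survey.

The {\em index} $m$ and the {\em period} $r$ of $a\in S$ are the least positive integers with $a^{m+r}=a^m$. We call $S$ {\em tame} if each of its elements has index at most $2$, or has index $3$ and odd period. Groups and completely regular semigroups are tame. So are the multiplicative semigroups of $3\times3$ matrices over a finite field and of integers modulo a cube-free number.

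A set $W$ of vertices of a graph $\Lambda$ is {\em resolving} if every vertex is determined by its distances to the members of $W$. Vertices in different components are at distance $\infty$. The least size of a resolving set is the {\em metric dimension} $\dim(\Lambda)$, a parameter due to Slater \cite{sl} and to Harary and Melter \cite{hm}. Vertices $x,y$ are {\em twins} if $N(x)=N(y)$ or $N[x]=N[y]$. This is an equivalence relation, and a resolving set omits at most one vertex of each class \cite{he}.

Feng, Ma and Wang \cite[Theorem 3.23]{fmw} proved that, for a group $G$,
\begin{equation}\label{old}
\dim(\mathcal P_G)=|G|-|\mathcal U(G)|+
\begin{cases}1,&G\in\Psi,\\ |W(G)|,&G\notin\Psi.\end{cases}
\end{equation}
Here $\mathcal U(G)$ is the set of twin classes, $W(G)$ is the set of what they call resolving involutions, and $\Psi$ is an explicit family of noncyclic groups. Later work treats the strong metric dimension \cite{mfw,mz} and other graphs on groups, such as the enhanced power graph \cite{ms} and the difference graph \cite{mpk}. We know of no earlier extension of (\ref{old}) to semigroups. On the algorithmic side, Das, Dey and Ghosh \cite{ddg} showed that, under the Exponential Time Hypothesis, no isomorphism-invariant problem is NP-complete on power graphs of groups.

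A graph has the {\em exchange property} (see \cite{aab,bo}) if, for any minimal resolving sets $W_1,W_2$ and any $u\in W_1$, there is $v\in W_2$ such that $(W_1\setminus\{u\})\cup\{v\}$ is a minimal resolving set. Equivalently, the minimal resolving sets are the bases of a matroid. Ali, Abbas and Bokhary \cite{aab} verified this property for some power graphs of groups, and asked whether it can fail for a group.

In this paper, we extend (\ref{old}) to tame semigroups and show that tameness is the exact limit. Section 2 describes neighborhoods in $\mathcal P_S$. Section 3 gives the formula (Theorem~\ref{main}); for groups it also gives all resolving sets and settles the question of \cite{aab}. Section 4 proves that every monogenic semigroup that is not tame leads to an NP-complete problem (Theorem~\ref{hard}).

\section{Properties and structure}
This section collects the tools. In Subsection 2.1 we split a component of $\mathcal P_S$ into a group and a family of fibres. In Subsection 2.2 we find the vertices that are not told apart by the group elements of order at least three. Subsection 2.3 treats the graphs that occur as fibres in the tame case.

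\subsection{Components and fibres}
We use the following standard facts; see \cite{ho}. If $a$ has index $m$ and period $r$, then $K(a)=\{a^i\mid i\geq m\}$ is a cyclic group of order $r$. Its identity is the only idempotent power of $a$. Hence each component of $\mathcal P_S$ has vertex set $X=\{a\mid e\in\langle a\rangle\}$ for an idempotent $e$, and $e$ is adjacent to all other vertices of $X$. The elements of index $1$ in $X$ form a group $G$ with identity $e$.

Fix such a component $\mathcal P_X$, and put $\Gamma=\mathcal P_X-e$. Let $\mathcal C$ be the set of cyclic subgroups of $G$, and let $1$ be the trivial one. The words {\em maximal} and {\em comparable} refer to inclusion in $\mathcal C$. An involution is {\em maximal} if the subgroup it generates is. For $C\in\mathcal C$, let $[C]$ be the set of generators of $C$, and define the {\em fibre}
$$F_C=\{a\in X\setminus G\mid K(a)=C\}.$$
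A {\em star} is a graph $K_{1,k}$ with $k\geq0$, and a {\em star forest} is a possibly empty disjoint union of stars.

\begin{lemma}\label{adj}
Let $C,D\in\mathcal C$ and $x\in[C]$.

{\rm(i)} An element of $[D]$ lies in $N[x]$ if and only if $C$ and $D$ are comparable. An element of $F_D$ lies in $N[x]$ if and only if $C\leq D$.

{\rm(ii)} If $S$ is tame, then no edge joins two different fibres, each fibre is a star forest, and $F_C$ has no edges when $|C|$ is even.
\end{lemma}
\begin{proof}
Part (i) holds because $G$ is closed under powers and $\langle a\rangle\cap G=K(a)$. If $S$ is tame, the edges inside $X\setminus G$ are the pairs $\{a,a^2\}$ with $a$ of index $3$. For such $a$, the element $a^2$ has index $2$, and $K(a^2)=K(a)$ because $|K(a)|$ is odd. This gives (ii).
\end{proof}

\subsection{Profiles and tight pairs}
Tameness is not assumed in this subsection. Let $\Omega$ be the set of elements of $G$ of order at least $3$. The {\em profile} of $x\in X$ is $N[x]\cap\Omega$. Let $Z$ be the set of vertices of $\Gamma$ with empty profile. Thus $Z$ consists of the maximal involutions and of the fibres $F_C$ with $|C|\leq2$.

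\begin{lemma}\label{arith}
Let $1<C<D$ be cyclic groups. If every subgroup of $D$ of order at least $3$ is comparable with $C$, then $|D|$ is a prime power, or $(|C|,|D|)=(p,2p^k)$ for an odd prime $p$.
\end{lemma}
\begin{proof}
Suppose that $|C|$ is not a prime power. Some prime power divides $|D|$ but not $|C|$. The subgroup of that order is not comparable with $C$, so the prime power is $2$. Then for a prime $p$ dividing $|C|$, the subgroup of order $2p$ is not comparable with $C$, a contradiction.

So $|C|=p^i$ and $|D|=p^kn$ with $p\nmid n$. If $n>1$, the subgroup of order $n$ forces $n=2$, and then the subgroup of order $2p$ forces $i=1$.
\end{proof}

\begin{defin}
Let $1<C<D$ be members of $\mathcal C$. The pair $(C,D)$ is {\em tight} if the orders are as in the conclusion of Lemma~\ref{arith} and every cyclic subgroup containing $C$ is comparable with $D$. A tight pair is {\em primary} if $|D|$ is a prime power, and {\em mixed} otherwise.
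\end{defin}

For groups, primary pairs underlie Cameron's description of equal closed neighborhoods \cite[Proposition 5]{cam}, and mixed pairs underlie the resolving involutions of \cite{fmw}.

\begin{lemma}\label{tight}
{\rm(i)} Let $(C,D)$ be tight, $x\in[C]$ and $y\in[D]$. Then
$$N[x]\setminus N[y]=\bigcup_{C\leq E<D}F_E.$$
The set $N[y]\setminus N[x]$ is empty if the pair is primary, and consists of the involution of $D$ if it is mixed.

{\rm(ii)} If $x,y\in G\setminus\{e\}$ have the same nonempty profile, then $\langle x\rangle$ and $\langle y\rangle$ are equal or form a tight pair.

{\rm(iii)} Suppose that $a\in F_D$ and $x\in X\setminus\{e\}$ have the same nonempty profile. Then either $x\in F_D$, or $D$ is maximal and $x\in[C]$, where $C=D$ or $(C,D)$ is tight.

{\rm(iv)} A cyclic subgroup containing a member of a primary pair has prime power order.
\end{lemma}
\begin{proof}
(i) This follows from the definition and Lemma~\ref{adj}(i).

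(ii) An element of $\Omega$ lies in its own profile, and two different involutions have disjoint profiles. So the two subgroups are comparable; suppose that $\langle x\rangle<\langle y\rangle$. A cyclic subgroup properly containing $\langle x\rangle$ has order at least $3$, hence is comparable with $\langle y\rangle$. A subgroup of $\langle y\rangle$ of order at least $3$ is comparable with $\langle x\rangle$. Now apply Lemma~\ref{arith}.

(iii) The profile of $a$ is $D\cap\Omega$, so $|D|\geq3$ and the profile generates $D$. This settles the case $x\notin G$. Let $x\in[C]$. Then $C$ is comparable with $D$, and $C\leq D$ since $x\in D$ whenever $x\in\Omega$. The generators of any cyclic subgroup containing $D$ therefore lie in the profile of $x$, so $D$ is maximal. Hence a generator of $D$ has profile $D\cap\Omega$, and (ii) applies.

(iv) Let $(C,D)$ be a primary pair of $p$-groups. A cyclic subgroup that contains $C$ and has order $q|C|$, for a prime $q\neq p$, would not be comparable with $D$.
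\end{proof}

Call a subgroup of $G$ {\em universal} if it has prime order and lies in every cyclic subgroup of order at least $3$.

\begin{lemma}\label{dom}
Let $y\in G\setminus\{e\}$ have profile $\Omega$, and put $D=\langle y\rangle$.

{\rm(i)} If $|D|$ is a prime power, then its subgroup $Q$ of prime order is universal, and $N[y]\subseteq N[q]$ for $q\in[Q]$.

{\rm(ii)} Otherwise $G\setminus D$ consists of maximal involutions.
\end{lemma}
\begin{proof}
In (i), every cyclic subgroup comparable with $D$ is comparable with $Q$, and Lemma~\ref{adj}(i) applies. In (ii), Lemma~\ref{arith} shows that $D$ is maximal, so $D$ contains every cyclic subgroup of order at least $3$.
\end{proof}

\subsection{Locating sets}
Let $W$ be a set of vertices of a graph $\Lambda$. The {\em trace} of a vertex $x\notin W$ is $N(x)\cap W$. Such a vertex is {\em blank} if its trace is empty, and {\em full} if its trace is $W$. The set $W$ is {\em locating} if the vertices outside it have distinct traces. Let $\lambda(\Lambda)$ be the least size of a locating set. Then $\lambda(\Lambda)=0$ exactly when $\Lambda$ has at most one vertex. This parameter is the adjacency dimension of Jannesari and Omoomi \cite{jo}, to whom the use of blank and full vertices is also due.

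\begin{ob}\label{prof}
(i) As $\mathcal P_X$ has diameter at most $2$, its resolving sets are its locating sets.

(ii) Suppose that $W$ omits at most one generator of each cyclic subgroup. Then $W$ meets $[C]$ whenever $|C|\geq3$, so vertices with the same trace have the same profile.
\end{ob}

For a star forest $F$, let $s(F)$ be the number of components having an edge. Put $\delta(F)=1$ if $F$ has a component other than $K_2$, and $\delta(F)=0$ otherwise. Call $F$ {\em special} if it is a star or is $K_2\cup K_1$.

\begin{lemma}\label{star}
Let $F$ be a star forest.

{\rm(i)} We have $\lambda(F)=|F|-s(F)-\delta(F)$. A minimum locating set has a blank vertex if and only if $\delta(F)=1$. Some locating set of size $|F|-s(F)$ has no blank vertex.

{\rm(ii)} Every minimum locating set has a full vertex if and only if $F$ is special.
\end{lemma}
\begin{proof}
Let $W^*$ consist of the isolated vertices, one end of each $K_2$, and all leaves of the larger stars. It has size $|F|-s(F)$, is locating, and has no blank vertex. It stays locating if we delete one of its vertices in a component other than $K_2$.

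Any locating set meets each $K_2$ and omits at most one leaf of each larger star. If it has fewer vertices than $W^*$ in some component, then that component is not $K_2$, the deficit is one, and the component contains a blank vertex. There is at most one blank vertex, so (i) follows.

A set meeting two components has no full vertex. The construction above gives a minimum locating set meeting two components unless $F$ is empty, $2K_1$ or special. In the first two cases there is no full vertex. For $K_1$ the only vertex is full. For $K_2$ and $K_2\cup K_1$, a minimum locating set is one end of the edge, and the other end is full. For $K_{1,k}$ with $k\geq2$, it consists of $k-1$ leaves, and the center is full.
\end{proof}

\section{Metric dimension}
In this section $S$ is tame, and we keep the notation of Section 2. In Subsection 3.1 we introduce critical and loose subgroups and compute $\lambda(\Gamma)$. In Subsection 3.2 we decide when restoring $e$ costs one more vertex. The formula follows in Subsection 3.3. In Subsection 3.4 we describe all resolving sets in the case of a group.

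\subsection{Critical subgroups}
A {\em link} is a primary pair $(C,D)$ with $|D:C|$ prime and $|F_C|\leq1$. A {\em petal} is a mixed pair $(P,D)$ with $|F_E|\leq1$ whenever $P\leq E<D$. The involution of $D$ is called the involution of the petal.

\begin{defin}\label{crit}
A nontrivial $C\in\mathcal C$ is {\em critical} if one of the following holds.

(a) There is a link $(C,D)$.

(b) $C$ is maximal and $F_C$ is special.

(c) $C$ is generated by the involution of a petal.

\noindent
A subgroup $C$ of order $2$ is {\em loose} if it is not critical, and $C$ is maximal or $F_C\neq\emptyset$. The trivial subgroup is {\em loose} if $\delta(F_1)=1$.
\end{defin}

By Lemma~\ref{tight}(iv), the three types exclude each other. Let $c$ and $\ell$ be the numbers of critical and of loose subgroups, and put
$$s=\sum_{C\in\mathcal C}s(F_C),\qquad f=\sum_{C\in\mathcal C}\delta(F_C).$$
So $s$ is the number of distinct squares of elements of index $3$ in $X$. By Lemma~\ref{star},
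\begin{equation}\label{base}
\mu:=\sum_{C\in\mathcal C}\bigl(|[C]|-1+\lambda(F_C)\bigr)=|X|-|\mathcal C|-s-f.
\end{equation}
For $|C|\leq2$ put $Y_C=([C]\cup F_C)\setminus\{e\}$. These sets are disjoint and cover $Z$. By Lemma~\ref{adj},
\begin{equation}\label{Y}
\text{the neighbors in $\Gamma$ of a vertex of $Z\cap Y_C$ lie in $Y_C$.}
\end{equation}

We partition $\mathcal C\setminus\{1\}$ into blocks. For each critical subgroup $T$ of type (c), fix one petal $(P,D)$ with $T<D$. The nontrivial subgroups of $D$ form a {\em petal block}, whose {\em principal} members are $P$ and $D$. Two petal blocks are disjoint. Indeed, otherwise they would share $P$, so their largest members would be comparable and would contain the same involution.

By Lemma~\ref{tight}(iv), no member of a link lies in a petal block. Also, each member of a link determines the other, given its position in the pair. So the remaining nontrivial cyclic subgroups fall into maximal sequences $C_0<\dots<C_t$, with $t\geq0$, in which consecutive terms form links. These are the {\em chain blocks}, and all their members are {\em principal}. A loose subgroup of order $2$ is a block by itself.

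Let $W$ be a locating set of $\Gamma$. By Lemma~\ref{adj}, the vertices of $F_C$ have the same neighbors outside $F_C$, so $W\cap F_C$ is locating in $F_C$. Hence the numbers
$$g(C)=|W\cap[C]|-|[C]|+1,\qquad h(C)=|W\cap F_C|-\lambda(F_C)$$
are nonnegative. The {\em surplus} $\sigma(\mathcal B)$ of a block $\mathcal B$ is $\sum_{C\in\mathcal B}(g(C)+h(C))$ minus the number of critical members of $\mathcal B$. Thus
\begin{equation}\label{count}
|W|=\mu+c+h(1)+\sum_{\mathcal B}\sigma(\mathcal B).
\end{equation}

\begin{lemma}\label{surplus}
Every block $\mathcal B$ has $\sigma(\mathcal B)\geq0$. If $\sigma(\mathcal B)=0$, then the following hold.

{\rm(i)} If $W\subseteq N[x]$ for a generator $x$ of a principal member of $\mathcal B$, then $W$ has a full vertex in $\Gamma$.

{\rm(ii)} Let $\mathcal B$ be the block of a petal $(P,D)$ whose involution generates $T$. Then $h(T)=0$, and $h(D)=0$ unless $D$ is maximal. Moreover, $W$ has at most one vertex in $[T]\cup\bigcup_{P\leq E<D}F_E$.
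\end{lemma}
\begin{proof}
Let $\mathcal B^\circ$ be the set of principal members and $D$ the largest one. Put $\kappa=1$ if $D$ is critical of type (b), and $\kappa=0$ otherwise. Then $\mathcal B$ has $|\mathcal B^\circ|-1+\kappa$ critical members. Put
$$b=\sum_{i<t}h(C_i)\qquad\text{or}\qquad b=g(T)+\sum_{P\leq E<D}h(E),$$
according as $\mathcal B$ is a chain block or a petal block. The fibres in these sums have at most one element. So, by Lemma~\ref{tight}(i), $b$ counts the vertices that lie in some but not all of the sets
\begin{equation}\label{sets}
W\cap N[x],\qquad \langle x\rangle\in\mathcal B^\circ.
\end{equation}
Let $\theta$ be the number of distinct sets in (\ref{sets}). They are nested for a chain block, and there are at most two for a petal block. In both cases $\theta\leq b+1$.

For each $C\in\mathcal B^\circ$ with $g(C)=0$, select the generator of $C$ outside $W$. If $\kappa=1$ and $h(D)=0$, use Lemma~\ref{star}(ii) to select also a vertex of $F_D$ that is full for $W\cap F_D$. Its trace is $W\cap(D\cup F_D)$, which equals $W\cap N[y]$ for $y\in[D]$ because $D$ is maximal. The selected vertices have distinct traces, all occurring in (\ref{sets}). Hence their number $\nu$ satisfies
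$$|\mathcal B^\circ|+\kappa-\sum_{C\in\mathcal B^\circ}g(C)-\kappa h(D)\leq\nu\leq\theta.$$
It follows that
$$\sigma(\mathcal B)\geq(b+1-\theta)+(\theta-\nu)+(1-\kappa)h(D),$$
and for a petal block we may add $h(T)$ on the right. All these terms are nonnegative.

If $\sigma(\mathcal B)=0$, they all vanish. Then $\nu=\theta$, so each set in (\ref{sets}) is a trace, which gives (i). For a petal block we also get $b=\theta-1\leq1$, which gives (ii).
\end{proof}

We now construct a set $W_0$. If $\ell\geq1$, fix a loose subgroup $C^*$, choosing a nonmaximal one of order $2$ if possible. Call the other loose subgroups {\em extra}. Let $W_0$ consist of the following vertices.
\begin{itemize}
\item All generators of each critical subgroup and of each extra subgroup with empty fibre, and all but one generator of every other nontrivial cyclic subgroup.
\item For each extra $C$ with $F_C\neq\emptyset$, a locating set of $F_C$ of size $\lambda(F_C)+1$ with no blank vertex.
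\item For every other $C$, a minimum locating set of $F_C$, with no full vertex unless $F_C$ is special.
\end{itemize}
These choices are possible by Lemma~\ref{star}. Note that $W_0$ meets $Z\cap Y_C$ for every extra $C$.

\begin{prop}\label{lambda}
The set $W_0$ is a minimum locating set of $\Gamma$, and
$$\lambda(\Gamma)=\mu+c+\max\{\ell-1,0\}.$$
\end{prop}
\begin{proof}
Let $W$ be locating. Suppose that $T$ is loose of order $2$ and $\sigma(\{T\})=0$. Then $W$ omits the involution of $T$, and also a vertex of the edgeless graph $F_T$ if $F_T\neq\emptyset$. So $Y_T$ contains a blank vertex. If $1$ is loose and $h(1)=0$, then $Y_1$ contains a blank vertex by Lemma~\ref{star}(i). There is at most one blank vertex, so (\ref{count}) and Lemma~\ref{surplus} give
$$|W|\geq\mu+c+\max\{\ell-1,0\}=|W_0|.$$

It remains to show that $W_0$ is locating. Suppose that two vertices $x,y$ of $\Gamma$ outside $W_0$ have the same trace. By construction they do not lie in the same set $[C]$ or in the same fibre. By Observation~\ref{prof} they have the same profile.

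{\em Case 1. The profile is nonempty.} By Lemma~\ref{tight}, we may assume that $x\in[C]$ and $y\in[D]\cup F_D$, where either $(C,D)$ is tight, or $C=D$ is maximal of order at least $3$ and $y\in F_D$. As $x\notin W_0$, the subgroup $C$ is not critical.

If $C=D$, then $F_D$ is not special. So some vertex of $W_0\cap F_D$ is adjacent to $x$ and not to $y$, a contradiction. Hence $(C,D)$ is tight. For $C\leq E<D$, the vertices of $F_E$ are adjacent to $x$ and not to $y$. Thus $W_0$ misses $F_E$, and $|F_E|\leq1$. If the pair is primary, then $C$ forms a link with the next subgroup of $D$, so $C$ is critical. If it is mixed, then it is a petal, whose involution lies in $W_0$ and is adjacent to $y$ but not to $x$. Both are contradictions.

{\em Case 2. $x,y\in Z$.} If they lie in the same $Y_C$, we may assume that $x$ is a maximal involution and $y\in F_C$. As $C$ is not critical, $|F_C|\geq2$. So $W_0$ has a vertex in $F_C$, and it is adjacent to $x$ and not to $y$. Hence $x$ and $y$ lie in different sets $Y_C$, and both are blank by (\ref{Y}).

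However, $Z\cap Y_C$ has no blank vertex if $C$ is critical or extra, or if $C=1$ is not loose. It is empty if $C$ has order $2$ and is neither critical nor loose. Only $C=C^*$ remains, a contradiction.
\end{proof}

\subsection{Exceptional components}
\begin{defin}\label{exc}
The component $\mathcal P_X$ is {\em exceptional} if one of the following holds.

(E1) $\Omega=\emptyset$ and $\Gamma$ is special.

(E2) $\Omega\neq\emptyset$, $\ell\leq1$, and $G$ has a universal subgroup $Q$ with $|Z\setminus F_Q|\leq1$.

(E3) $G$ is cyclic, $|G|$ has at least two prime divisors, $\ell\leq1$, and $|F_E|\leq1$ for all $E<G$. In addition, if $|G|=2^kp$ with $k\geq2$ and $p$ an odd prime, and the subgroup of order $p$ has nonempty fibre, then $|Z|=2$.
\end{defin}

\begin{prop}\label{full}
Every minimum locating set of $\Gamma$ has a full vertex if and only if $\mathcal P_X$ is exceptional.
\end{prop}
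\begin{proof}
If $\Omega=\emptyset$, then $\Gamma$ is the disjoint union of $F_1$ and the stars $Y_T$ with $|T|=2$, so Lemma~\ref{star}(ii) applies. Assume that $\Omega\neq\emptyset$.

Suppose that every minimum locating set has a full vertex. A full vertex for $W_0$ has profile $\Omega$, and it lies in $[D]\cup F_D$ for some $D\neq1$. Its closed neighborhood is contained in $N[y]$, where $y\in[D]$. Hence $W_0\cup\Omega\subseteq N[y]$.

{\em Case 1. $|D|$ is a prime power.} Take $Q$ and $q$ as in Lemma~\ref{dom}(i). Since $W_0\subseteq N[q]$, the set $W_0$ misses every $Y_C$ with $C\neq Q$. As $q\notin Z$, all vertices of $Z\setminus F_Q$ are blank by (\ref{Y}), so there is at most one. Also, an extra subgroup can only be $Q$. But if $Q$ is loose, then it is the only nonmaximal subgroup of order $2$, so $Q=C^*$. Thus $\ell\leq1$, and (E2) holds.

{\em Case 2. $|D|$ is not a prime power.} By Lemma~\ref{dom}(ii), each $w\in G\setminus D$ is a maximal involution. It is blank, since $Y_{\langle w\rangle}$ misses $N[y]$. So $|G\setminus D|\leq1$, and $G=D$. Now $W_0$ misses $Z$ and all fibres $F_E$ with $E<G$. Hence $\ell\leq1$, each of these fibres has at most one element, and $|Z|\leq2$.

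Suppose that (E3) fails. Then $|G|=2^kp$ with $k\geq2$, $|Z|\leq1$, and $F_P=\{a\}$ for the subgroup $P$ of order $p$. The only tight pair consists of $P$ and the subgroup of order $2p$. It is a petal, so its involution $w$ lies in $W_0$. Put $W_1=(W_0\setminus\{w\})\cup\{a\}$.

By Lemma~\ref{tight}, two vertices of $\Gamma$ outside $W_1$ with the same profile either generate the two members of the petal, or both lie in $[G]\cup F_G$. In the first case $a$ separates them. In the second case both are adjacent to $w$, so another vertex of $W_0$ separates them. Hence $W_1$ is a minimum locating set. A full vertex for $W_1$ would have profile $\Omega$, so it would lie in $[G]\cup F_G$ and not be adjacent to $a$. This contradiction proves (E3).

Conversely, assume (E2) or (E3), and let $W$ be a minimum locating set. Since $\ell\leq1$, Proposition~\ref{lambda} and (\ref{count}) show that $h(1)=0$ and every surplus is zero. In particular, $g(C)=h(C)=0$ whenever $\{C\}$ is a block and $C$ is not critical. By Lemma~\ref{surplus}(i), it suffices to find a generator $x$ of a principal member of a block with $W\subseteq N[x]$.

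Assume (E3), and let $y$ generate $G$. There are no links, by Lemma~\ref{tight}(iv). If there is no petal, then all blocks are singletons and no proper subgroup is critical. So $W$ misses every $F_E$ with $E<G$, and $W\subseteq N[y]$. Now let $(P,D)$ be the petal defining the petal block, with $|P|=p$. Every subgroup containing $P$ is comparable with $D$, which leaves two possibilities.
\begin{itemize}
\item $D=G$. Let $x\in[P]$. By Lemma~\ref{surplus}(ii), $W\subseteq N[x]\cup N[y]$, and at most one vertex of $W$ lies outside $N[x]\cap N[y]$. So $W\subseteq N[x]$ or $W\subseteq N[y]$.
\item $|D|=2p$ and $|G|=2^kp$ with $k\geq2$. By Lemma~\ref{surplus}(ii) and the remark on singleton blocks, $W$ misses every $F_E$ with $P\neq E<G$. If $W$ met $F_P$, it would omit the involution, and $Z$ would consist of two blank vertices. So $W\subseteq N[y]$.
\end{itemize}

Finally, assume (E2). If there is a petal $(P,D)$, then $P=Q$, and the generators of $D$ have profile $\Omega$. By Lemma~\ref{dom}(ii) and $|Z|\leq1$ we get $G=D$, so (E3) holds. Suppose that there is no petal, and let $T\neq Q$ have order $2$. It is not critical of type (a), since every cyclic subgroup of order $4$ contains $Q$. It is not of type (b), since $|Z\setminus F_Q|\leq1$. The same inequality gives $|F_T|\leq1$ and $|F_1|\leq1$. Hence $W$ misses $Y_1$ and every such $Y_T$, which means that $W\subseteq N[q]$ for $q\in[Q]$.
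\end{proof}

\subsection{Formula}
Put $\varepsilon=1$ if $\mathcal P_X$ is exceptional, and $\varepsilon=0$ otherwise. We can now prove the main result.

\begin{thm}\label{main}
Let $S$ be a tame semigroup.

{\rm(i)} Each component $\mathcal P_X$ of $\mathcal P_S$ satisfies
$$\dim(\mathcal P_X)=|X|-|\mathcal C|-s-f+c+\max\{\ell-1,0\}+\varepsilon.$$

{\rm(ii)} If $\mathcal P_S$ has $i$ isolated vertices, then
$$\dim(\mathcal P_S)=\sum_X\dim(\mathcal P_X)+\max\{i-1,0\}.$$
\end{thm}
\begin{proof}
(i) If $W$ resolves $\mathcal P_X$, then $W\setminus\{e\}$ is locating in $\Gamma$. If $W$ is locating in $\Gamma$, then $W\cup\{e\}$ resolves $\mathcal P_X$, and $W$ itself does so exactly when it has no full vertex in $\Gamma$. By Proposition~\ref{full}, $\dim(\mathcal P_X)=\lambda(\Gamma)+\varepsilon$. Now use Proposition~\ref{lambda} and (\ref{base}).

(ii) A set resolves $\mathcal P_S$ if and only if it meets each component in a resolving set of that component and misses at most one component. The empty set resolves only the components with one vertex.
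\end{proof}

\begin{example}
Let $G$ be cyclic of order $12$. Then $|\mathcal C|=6$, $c=1$, $s=f=\ell=0$ and (E3) holds, so $\dim(\mathcal P_G)=8$. Form $S$ by adjoining an element $a$ that is replaced, in every product, by a fixed element of order $3$. Now $f=1$ and the last clause of (E3) fails. So the dimension drops to $\dim(\mathcal P_S)=13-6-1+1=7$.
\end{example}

\subsection{Resolving sets for groups}
If $S=G$ is a group, then all fibres are empty and the petals are the mixed pairs. In this case we can determine every resolving set.

\begin{thm}\label{all}
A subset $W$ of a group $G$ resolves $\mathcal P_G$ if and only if the following hold.

{\rm(i)} $W$ omits at most one vertex of each twin class.

{\rm(ii)} For each petal $(P,D)$, the set $W$ contains $[P]$, or $[D]$, or the involution of $D$.

{\rm(iii)} If $G$ has a universal subgroup $Q$ of odd order, then $W$ contains $[Q]$ or an element of order at most $2$.
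\end{thm}
\begin{proof}
Condition (i) is always necessary, and (ii) is necessary by Lemma~\ref{tight}(i). So is (iii), because $G\setminus N[q]$ is the set of involutions for $q\in[Q]$.

Conversely, assume (i)--(iii), and suppose that two vertices $x,y\notin W$ have the same trace. They have the same profile and are not twins. Two maximal involutions are twins, and so are generators of the two members of a primary pair. By Lemma~\ref{tight} and (ii), we may therefore assume that $x=e$. Then $W\cup\Omega\subseteq N[y]\neq G$. The elements outside $N[y]$ are involutions outside $W$, and by (i) at most one of them is maximal. Lemma~\ref{dom} now shows that $y$ has prime power order, and that $\langle y\rangle$ contains a universal subgroup $Q$, say of order $p$.

If $p=2$, every involution outside $Q$ is maximal and lies outside $N[y]$. So $G$ has exactly two involutions, whereas a group of even order has an odd number of them.

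Hence $p$ is odd, and all involutions lie outside $N[y]$. A unique maximal involution would be central, so it would lie with $Q$ in a cyclic group of order $2p$. Thus no involution is maximal, and $G$ has a cyclic subgroup of order $2p$. This subgroup is comparable with $\langle y\rangle$, so $\langle y\rangle=Q$, contrary to (iii).
\end{proof}

\begin{cor}\label{exchange}
Let $w_1,\dots,w_j$ be the distinct involutions of the petals of a group $G$, and let $n_i$ be the number of petals with involution $w_i$. The largest size of a minimal resolving set of $\mathcal P_G$ is
$$\dim(\mathcal P_G)+\sum_{i=1}^j(n_i-1).$$
Moreover, $\mathcal P_G$ has the exchange property if and only if $n_i=1$ for all $i$.
\end{cor}
\begin{proof}
We rewrite (ii) and (iii) of Theorem~\ref{all} as {\em clauses}. A clause is a family of twin classes, at least one of which must be contained in $W$. Twins have equal profiles. So, by Lemma~\ref{tight}, two nonidentity twins generate the same subgroup, or are maximal involutions, or generate the members of a primary pair. Together with Lemmas~\ref{tight}(iv) and~\ref{dom}, this shows that the sets named below are twin classes.

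If $G$ is cyclic of order $2p^k$, with $p$ an odd prime, there is one petal $(P,G)$. Then (ii) and (iii) together form the single clause $\{[P],[G]\cup\{e\},\{w_1\}\}$.

For any other $G$, a petal $(P,D)$ with involution $w$ gives the clause $\{[P],[D],\{w\}\}$. Here $P$ determines $D$: if $(P,D')$ were a petal with $D<D'$, the subgroup of index $2$ in $D'$ would not be comparable with $D$. So two such clauses can share only the class $\{w\}$. Suppose that $G$ has a universal subgroup $Q$ of odd order. Condition (iii) follows from (i) if $|G|$ is odd. It also does if there is a maximal involution, since then there are at least two. In the remaining case there is no petal, by Lemma~\ref{dom}(ii), and (iii) is a single clause. Its classes are $[Q]$, $\{e\}$ and the sets $\{w\}$ for all involutions $w$.

A minimal resolving set is obtained by choosing a minimal family of twin classes that meets every clause, and omitting exactly one vertex from each other class. A minimal family meeting the $n_i$ clauses through $\{w_i\}$ has size $1$ or $n_i$, and both occur. This proves the first assertion. It also shows that the exchange property fails if some $n_i>1$.

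If all $n_i=1$, the clauses are disjoint. The complements of resolving sets are then the sets with at most one vertex in each twin class and at most $|\mathcal K|-1$ vertices in the union of each clause $\mathcal K$. These are the independent sets of a laminar matroid, and the minimal resolving sets are the bases of its dual.
\end{proof}

Choosing a smallest family of classes in this proof gives back (\ref{old}). The $w_i$ are the resolving involutions, and $\Psi$ consists of the noncyclic groups for which (iii) yields a clause.

\begin{example}
The group $\mathbb Z_3\times\mathbb Z_6$ has ten cyclic subgroups and four petals, all with the same involution. Its power graph has minimal resolving sets of sizes $9$ and $12$. So the exchange property can fail, which answers the question of \cite{aab}.
\end{example}

\section{Complexity}
In this section we show that the hypothesis of Theorem~\ref{main} is sharp. Fix a monogenic semigroup $M=\langle t\rangle$ that is not tame, and let $t$ have index $m$ and period $r$. Then $m\geq4$, or $m=3$ and $r$ is even. In Subsection 4.1 we encode a graph in a semigroup whose monogenic subsemigroups embed in $M$. In Subsection 4.2 we recover the independence number of the graph from the metric dimension, up to a constant. The transfer of hardness from locating problems to metric dimension through graphs of diameter two is also used in \cite{fo}.

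\subsection{Construction}
Let $J$ be a nonempty graph without isolated vertices, and let $\alpha(J)$ be its independence number. Let $H$ be the bipartite graph with parts $U=V(J)\cup\{\infty\}$ and $V=E(J)$, in which each edge of $J$ is joined to its two ends and to $\infty$. Put $A=E(H)\times\{1,2\}$. For $a\in A$, let $u(a)\in U$ and $v(a)\in V$ be the ends of the underlying edge of $H$.

Suppose first that $m\geq4$. Let $S$ be the commutative semigroup generated by $A$ subject to the following relations:
\begin{itemize}
\item $a^2=b^2$ if $u(a)=u(b)$, and $a^3=b^3$ if $v(a)=v(b)$;
\item two words of lengths $i,j\geq4$ are equal if $t^i=t^j$.
\end{itemize}
Sending every generator to $t$ defines a homomorphism $S\to M$. It is injective on each monogenic subsemigroup, because $t^i=t^j$ with $i\neq j$ forces $i,j\geq4$.

Only the relations in the first item apply to words of length at most $3$. So the generators are distinct, and $a^2=b^2$ only if $u(a)=u(b)$. For $v\in V$, the set of words $\{ab^2\mid v(a)=v,\ u(b)=u(a)\}$ is closed under the relations. So $a^3=b^3$ only if $v(a)=v(b)$. We may thus identify $u(a)$ with $a^2$ and $v(a)$ with $a^3$.

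Let $L$ be the set of elements given by words of length at least $4$, so that $|L|\leq|M|$. Put $I=S\setminus(A\cup U\cup V\cup L)$. The only edges outside $L$ join $a\in A$ to $u(a)$ and $v(a)$. Elements of $I$ of the same length are twins.

Suppose next that $m=3$ and $r$ is even. Let $G=\mathbb Z_r\times\mathbb Z_2^k$, where $k\geq1$ is least with $2^k\geq|V|$. Choose distinct $x_v\in\mathbb Z_2^k$ for $v\in V$. The elements $g_v=(1,x_v)$ generate distinct subgroups $C_v$ of order $r$. Let $S$ be the disjoint union of $G$, $A$ and $U$. Extend the identity map of $G$ to $\phi:S\to G$ by $\phi(a)=g_{v(a)}$ for $a\in A$ and $\phi(u)=(2,0)$ for $u\in U$. Define
$$xy=\begin{cases}u(x),&x=y\in A,\\ \phi(x)+\phi(y),&\text{otherwise.}\end{cases}$$
Then $\phi(xy)=\phi(x)+\phi(y)$, and no product lies in $A$. So both bracketings of $xyz$ give $\phi(x)+\phi(y)+\phi(z)$, and $S$ is a commutative semigroup. For $a\in A$ we have $\langle a\rangle=\{a,u(a)\}\cup C_{v(a)}\cong M$, and $G$ has exponent $r$. Hence all monogenic subsemigroups embed in $M$.

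Here let $L$ consist of the identity of $G$. If $r=2$, identify $v$ with $g_v$ and put $I=G\setminus(V\cup L)$. If $r\geq4$, let $I$ be the set of maximal involutions of $G$.

We say that the construction is of the {\em second kind} if $m=3$ and $r\geq4$, and of the {\em first kind} otherwise. In both kinds $S$ has one idempotent, its multiplication table can be computed from $J$ in polynomial time, and $I$ meets at most two twin classes. For $a\in A$,
\begin{equation}\label{Na}
N(a)=\begin{cases}\{u(a),v(a)\}\cup L&\text{in the first kind,}\\ \{u(a)\}\cup C_{v(a)}&\text{in the second kind.}\end{cases}
\end{equation}
In particular, the two elements of $A$ over an edge of $H$ are nonadjacent twins.

\begin{lemma}\label{notight}
In the second kind, $G$ has no tight pair.
\end{lemma}
\begin{proof}
Suppose that $(C,D)$ is tight, and choose an involution $w\notin D$. If $|C|$ is odd, put $E=C+\langle w\rangle$. Otherwise $D=\langle d\rangle$ is a $2$-group of order at least $4$, and we put $E=\langle d+w\rangle$. In both cases $E$ is cyclic, $C\leq E\not\leq D$ and $|E|\leq|D|$. So $E$ is not comparable with $D$, a contradiction.
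\end{proof}

\subsection{Dichotomy}
Put $\gamma=|V|$ in the first kind and $\gamma=|G|-|\mathcal C|$ in the second. Write
$$\beta=|E(H)|+|U|+|I|+\gamma.$$

\begin{lemma}\label{gap}
We have $\beta-\alpha(J)-4\leq\dim(\mathcal P_S)\leq\beta-\alpha(J)+|M|$.
\end{lemma}
\begin{proof}
For the upper bound, let $B$ be a largest independent set of $J$. In the first kind put $V^*=V$. In the second, let $V^*$ consist of all but one generator of each cyclic subgroup of $G$. The set
$$W=L\cup I\cup(E(H)\times\{1\})\cup(U\setminus B)\cup V^*$$
has size at most $\beta-\alpha(J)+|M|$. We check that it is locating.

The vertices of $B$ have nonempty and pairwise disjoint sets of neighbors in $E(H)\times\{1\}$, while those of $A$ have none. Let $a,b\in A\setminus W$ be distinct. If $v(a)\neq v(b)$, then $V^*$ separates them. Otherwise $u(a)$ and $u(b)$ are distinct and are not both in $B$, so $U\setminus B$ separates them. This settles the first kind.

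In the second kind, the elements of $G\setminus W$ have nonempty profiles, which are distinct by Lemmas~\ref{tight}(ii) and~\ref{notight}. Suppose that such an element $x$ has the same trace as some $y\notin G\cup W$. By Observation~\ref{prof} and Lemma~\ref{tight}(iii), $K(y)$ is maximal and contains $x$. As $\langle(2,0)\rangle$ is not maximal, $y\in A$. The other element of $A$ over the same edge lies in $W$ and is adjacent to $x$ but not to $y$, a contradiction.

For the lower bound, let $W$ be any resolving set. Now put $B=(U\cup V)\setminus W$ in the first kind and $B=U\setminus W$ in the second. Let $n_2$ be the number of edges of $H$ both of whose copies in $A$ lie in $W$. Counting twins gives
$$|W|\geq\beta-2-|B|+n_2.$$
Let $H'$ be the subgraph of $H$ formed by the edges meeting $B$ and their ends. Then $B\subseteq V(H')$. By (\ref{Na}), the trace of $a\in A\setminus W$ is determined by $\{u(a),v(a)\}\setminus B$. Over an edge of $H'$, this set is empty or is a single vertex of $V(H')\setminus B$. Hence $|E(H')|-n_2\leq1+|V(H')|-|B|$. If $H'$ has $\rho$ components, it follows that
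$$|B|-n_2\leq1+|V(H')|-|E(H')|\leq1+\rho.$$
Choose a vertex of $B$ in each component of $H'$. The chosen vertices have pairwise disjoint closed neighborhoods in $H$. So at most one lies in $V\cup\{\infty\}$, and the others are independent in $J$. Thus $\rho\leq\alpha(J)+1$, and $|W|\geq\beta-\alpha(J)-4$.
\end{proof}

\begin{thm}\label{hard}
Let $M$ be a monogenic semigroup that is not tame. Given an integer $d$ and the multiplication table of a semigroup $S$, it is NP-complete to decide whether $\dim(\mathcal P_S)\leq d$. This holds even if $S$ is commutative, has one idempotent, and all its monogenic subsemigroups embed in $M$.
\end{thm}
\begin{proof}
The problem is clearly in NP. Deciding whether $\alpha(J_0)\geq k_0$ is NP-complete \cite{gj}, and we may assume that $J_0$ is nonempty and has no isolated vertices. Apply the construction to the disjoint union $J$ of $n=|M|+5$ copies of $J_0$, and put $d=\beta-nk_0+|M|$. If $\alpha(J_0)\geq k_0$, Lemma~\ref{gap} gives $\dim(\mathcal P_S)\leq d$. Otherwise it gives $\dim(\mathcal P_S)\geq\beta-n(k_0-1)-4=d+1$.
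\end{proof}

Every term in Theorem~\ref{main} can be computed from the multiplication table in polynomial time. Together with Theorem~\ref{hard}, this gives the following dichotomy.

\begin{cor}
Let $\mathfrak M$ be a class of monogenic semigroups. Consider the semigroups $S$ each of whose monogenic subsemigroups embeds in a member of $\mathfrak M$. For these, deciding whether $\dim(\mathcal P_S)\leq d$ takes polynomial time if all members of $\mathfrak M$ are tame, and is NP-hard otherwise.

In particular, for the semigroups satisfying the identity $x^{m+r}=x^m$, the problem takes polynomial time if $m\leq2$, or if $m=3$ and $r$ is odd. It is NP-complete in all other cases.
\end{cor}

\end{document}
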